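\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Hi}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\Dir}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\spk}[1]{\langle#1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Reconstruction of manifolds with Lipschitz boundary]{Symmetric spectral triples and the reconstruction of manifolds with Lipschitz boundary}
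\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Connes' reconstruction theorem to spaces with boundary, without assuming that the boundary is smooth and without imposing a boundary condition. The self-adjoint operator of a commutative spectral triple is replaced by a closed symmetric one, and a commutator estimate that is automatic in the self-adjoint case is required from one side only. We prove that the resulting triples are exactly those of minimal Dirac type operators on compact Riemannian manifolds with Lipschitz boundary, the algebra consisting of all functions smooth up to the boundary. Manifolds with corners and convex bodies belong to this class. The boundary is smooth if and only if the triple has a Clifford normal. This answers a question of Battisti and Seiler.
\end{abstract}

\maketitle

\section{Introduction}

By Connes' reconstruction theorem \cite{Co13}, a commutative spectral triple $(\A,\Hi,D)$ that satisfies a short list of operator theoretic conditions comes from a closed manifold $X$, with $\A=C^\infty(X)$. For manifolds with boundary, the literature known to us goes in the other direction, from the manifold to the triple. Iochum and Levy \cite{IL} obtain regular spectral triples from local boundary conditions. Battisti and Seiler \cite{BS} use the conditions of Atiyah, Patodi and Singer \cite{APS}, which are available in every dimension and respect the grading. They show that the spectrum of their algebra is the manifold with each boundary component collapsed to a point, and that Connes' finiteness condition fails. They ask for a notion of spectral triple from which a manifold can be reconstructed together with the geometry of its boundary.

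No choice of self-adjoint boundary condition can give a complete answer. For the spin$^c$ Dirac operator in even dimension, the fundamental class of the boundary obstructs the existence of an even spectral triple over $C^\infty(X)$; see \cite{BDT} and \cite[Section 2]{FGMR}. Moreover, in the presence of corners the solutions of boundary value problems are in general not smooth. Symmetric operators have been used instead by Baum, Douglas and Taylor \cite{BDT}, by Hilsum \cite{Hi}, by Forsyth, Goffeng, Mesland and Rennie \cite{FGMR}, and by Connes, Levitina, McDonald, Sukochev and Zanin \cite{CLMSZ}. These papers concern $K$-homology and character formulas. We show that symmetric operators also support a reconstruction theorem.

Our conditions differ from those of Connes in two main respects. First, the space $\Hi_\infty$ of smooth vectors is the largest subspace invariant under both $\A$ and $D^*$. Second, for a self-adjoint one-form $\theta$ we consider the operator $T_\theta=\frac12(D\theta+\theta D)$ and the estimate
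\begin{equation}\label{eq:T}
 \re\spk{iT_\theta\xi,D^*D\xi}\ge -C\big(\|\xi\|^2+\|D\xi\|^2\big),\qquad \xi\in\dom(D^*D).
\end{equation}
If $D$ is self-adjoint and regular, this holds for every $\theta$. We require it only for all $\theta$ in some norm ball, which need not contain $0$. On a smooth domain $iT_\theta$ is a covariant derivative, and by Rellich's identity \eqref{eq:T} says that its direction does not point outwards at the boundary. Our main result, Theorem \ref{thm:main}, is the following.

\medskip
\noindent\emph{A commutative symmetric spectral triple satisfies the conditions of order one, finiteness, regularity and dimension, and \eqref{eq:T} on a ball of one-forms, if and only if it is of the form $(C^\infty(X),L^2(X,S),\Dir_{\min})$, where $X$ is a compact Riemannian manifold with Lipschitz boundary and $\Dir$ is an operator of Dirac type on $X$.}
\medskip

The conditions mention no boundary, defining function or collar. The existence of the boundary and its Lipschitz regularity are conclusions. Every Dirac type operator occurs, graded or not, and $X$ need not be orientable. The triple determines the normal and the surface measure of $\partial X$, and $\partial X$ is smooth exactly when there is a Clifford normal, a notion we adapt from \cite{FGMR} (Theorem \ref{thm:boundary}). Positivity of the boundary form in Green's formula cannot replace \eqref{eq:T}, as a flat sector of angle $3\pi$ shows (Section \ref{sec:example}).

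From \cite{Co13} we take the idea of producing charts by integrating derivations, and the derivation of a Sobolev inequality from finiteness. Smooth functional calculus was used in this context by Rennie and V\'arilly \cite{RV}. The rest of the argument has to be different, since we have no self-adjoint operator, no two-sided flows, and no elliptic regularity up to the boundary. In Section \ref{sec:flows} we turn \eqref{eq:T} into semigroups on a Sobolev space. They are multiplicative by a renormalization argument of the kind introduced by DiPerna and Lions \cite{DL}. An oscillation argument shows that they commute with the coordinate derivatives, and therefore their adjoints preserve smoothness. This makes every point of the spectrum the vertex of a cone. In Section \ref{sec:rec} we deduce that the coordinates are locally injective, without the theorem of Voiculescu that is used for this purpose in \cite{Co13}. For subsets of $\R^n$ of finite perimeter, a characterization of Lipschitz domains by transversal vector fields is due to Hofmann, Mitrea and Taylor \cite{HMT}; here there is no ambient space to start from. The Appendix contains the abstract generation theorem we use.

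\textbf{Convention:} Inner products are linear in the first variable, and $\|\xi\|_D^2=\|\xi\|^2+\|D\xi\|^2$. The letter $C$ denotes constants that may change from line to line. Smooth means smooth up to the boundary. A function is supported in an open set if it vanishes (almost everywhere) outside a compact subset of it.

\section{Symmetric spectral triples}\label{sec:axioms}

\subsection{Manifolds with Lipschitz boundary}

A Lipschitz epigraph is a set $\{x\in\R^n\mid x_n\ge h(x')\}$ with $h$ Lipschitz, or the image of such a set under a linear isomorphism. A function on a relatively open subset of it is \emph{smooth} if it is locally the restriction of a smooth function on $\R^n$. By Stein's extension theorem \cite[Chapter VI]{St}, it suffices that its derivatives of all orders in the interior are square integrable on the compact parts of that subset.

A \emph{compact manifold with Lipschitz boundary} is a compact Hausdorff space $X$ with an atlas of homeomorphisms onto relatively open subsets of Lipschitz epigraphs, with smooth transition maps. We write $X^\circ$ for its interior and $\partial X$ for its boundary, which may be empty. Examples are compact manifolds with corners, convex bodies, and closures of relatively compact Lipschitz domains in smooth manifolds.

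Let $X$ carry a smooth Riemannian metric and a smooth hermitian bundle $S$ with non-zero fibres. An operator \emph{of Dirac type} is a formally self-adjoint first order differential operator $\Dir$ in $L^2(X,S)$, with smooth coefficients, such that $(i[\Dir,a])^2=|da|^2$ for real $a\in C^\infty(X)$. Its closure on $C_c^\infty(X^\circ,S)$ is denoted by $\Dir_{\min}$. As $\Dir^2$ has scalar principal symbol, integration by parts shows that the graph norm is equivalent to the $H^1$-norm on $C_c^\infty(X^\circ,S)$. Hence $\dom\Dir_{\min}=H^1_0(X,S)$.

\subsection{The conditions and the main theorem}

\begin{definition}
A \emph{commutative symmetric spectral triple} $(\A,\Hi,D)$ consists of a commutative $*$-algebra $\A$ of bounded operators on a Hilbert space $\Hi$, containing the identity, and a closed, densely defined, symmetric operator $D$, such that every $a\in\A$ preserves $\dom D$ and $[D,a]$ is bounded. We denote by $\Hi_\infty$ the largest subspace of $\dom D^*$ that is invariant under $\A$ and $D^*$, and we put $\Hi_\infty^0=\Hi_\infty\cap\dom D$.
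\end{definition}

No compactness is assumed; it will follow. Let $X$ be the spectrum of the norm closure of $\A$, so that $\A$ is dense in $C(X)$. We write
$$c(a)=i\,\overline{[D,a]},\qquad a\in\A,$$
and call finite sums $\sum b_kc(a_k)$ with $a_k,b_k\in\A$ \emph{one-forms}. Note that $c(a)^*=c(a^*)$, and that $c(a)=i[D^*,a]$ on $\dom D^*$. In particular, one-forms preserve $\Hi_\infty$. We consider five conditions.

\begin{enumerate}
\item[(A1)] \emph{Order one.} $[c(a),b]=0$ for all $a,b\in\A$.
\item[(A2)] \emph{Finiteness.} $\Hi_\infty^0$ is a core for $D$. As an $\A$-module, $\Hi_\infty=e\A^N$ for some $e=e^*=e^2\in M_N(\A)$, and there is a linear functional $\tau$ on $\A$ with
$$\spk{\xi,\eta}=\tau\big((\xi|\eta)\big),\qquad (\xi|\eta):=\textstyle\sum_k\xi_k\eta_k^*.$$
\item[(A3)] \emph{Regularity.} Every $T\in\End_\A(\Hi_\infty)=eM_N(\A)e$ preserves $\dom D$ and satisfies $\|[(D^*)^2,T]\xi\|\le C_T\|\xi\|_D$ for $\xi\in\Hi_\infty^0$.
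\item[(A4)] \emph{Dimension.} There is an $n\ge1$ such that, for every $q\in X$, the values at $q$ of the one-forms span an $n$-dimensional subspace of $M_N(\mathbb C)$.
\item[(A5)] \emph{Transversality.} There is a self-adjoint one-form $\theta_0$ such that every self-adjoint one-form $\theta$ with $\|\theta-\theta_0\|\le1$ satisfies \eqref{eq:T}, with a constant depending on $\theta$.
\end{enumerate}

The endomorphisms in (A3) extend to bounded operators on $\Hi$, by Lemma \ref{lem:calc}. By (A1) they include the one-forms. Thus (A3) and the closed graph theorem make $T_\theta=\frac12(D\theta+\theta D)$ a bounded symmetric map $\dom D\to\Hi$. A self-adjoint one-form satisfying \eqref{eq:T} will be called \emph{admissible}.

\begin{theorem}\label{thm:main}
For a commutative symmetric spectral triple $(\A,\Hi,D)$ the following statements are equivalent:
\begin{enumerate}
\item Conditions \textup{(A1)--(A5)} hold.
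\item The triple is unitarily equivalent to $(C^\infty(X),L^2(X,S),\Dir_{\min})$, where $X$ is a compact $n$-dimensional Riemannian manifold with Lipschitz boundary and $\Dir$ is an operator of Dirac type on a hermitian bundle $S$ over $X$.
\end{enumerate}
In this case $\Hi_\infty=C^\infty(X,S)$, and the triple determines $(X,S,\Dir)$ up to an isometry covered by a unitary bundle isomorphism.
\end{theorem}

\begin{remark}
Let $D$ be self-adjoint, and let the finiteness and regularity conditions hold in the form used in \cite[Theorem 1.1]{Co13}. Then $\Hi_\infty=\bigcap_k\dom D^k$, and (A2), (A3) hold. So does (A5), with $\theta_0=0$. Indeed, $[D^2,T_\theta]=\frac12(D[D^2,\theta]+[D^2,\theta]D)$ is bounded as a form on $\dom D$ by (A3). Condition (A4) follows from Connes' conditions of dimension and orientability, by Corollary \ref{cor:connes} below. His theorem is therefore the case $\partial X=\emptyset$.
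\end{remark}

\subsection{Verification of the conditions}

\begin{proposition}\label{prop:converse}
The triple $(C^\infty(X),L^2(X,S),\Dir_{\min})$ satisfies \textup{(A1)--(A5)}, and $\Hi_\infty=C^\infty(X,S)$.
\end{proposition}

\begin{proof}
Put $D=\Dir_{\min}$ and fix a smooth connection $\nabla$ on $S$. The operator $D^*$ acts as $\Dir$ in the sense of distributions on $X^\circ$. Clearly $C^\infty(X,S)\subset\Hi_\infty$. For real $a$, the operator $[\Dir^2,a]$ preserves $\Hi_\infty$ and equals $-2\nabla_{\operatorname{grad}a}$ up to a bundle endomorphism. Finitely many gradients span $TX$. By induction, all derivatives of any $\xi\in\Hi_\infty$ are square integrable, so $\xi$ is smooth. Now (A1), (A2) and (A4) are immediate. Smooth endomorphisms $T$ preserve $H_0^1$, and $[\Dir^2,T]$ has order one. This gives (A3).

The self-adjoint one-forms correspond to the smooth real vector fields $Y$, with $\|\theta\|=\sup|Y|$, and $iT_\theta$ equals $\nabla_Y$ up to an endomorphism. Suppose that $Y$ is supported in one chart. If this chart meets the boundary, and is given by $x_n\ge h(x')$ with $h$ of Lipschitz constant $\ell$, suppose also that $Y_n\ge\ell|Y'|$. Then $x_n-h(x')$ does not decrease along $Y$, so forward trajectories starting in $X^\circ$ stay in $X^\circ$. Hence the transport equation $\partial_s\xi_s=-iT_\theta\xi_s$, $s\ge0$, defines a semigroup on $C_c^\infty(X^\circ,S)$. It is isometric in $L^2$. Since $[\Dir,T_\theta]$ has order one,
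$$\partial_s\|\Dir\xi_s\|^2=2\re\spk{-i[\Dir,T_\theta]\xi_s,\Dir\xi_s}\le C\|\xi_s\|_D^2 .$$
So the semigroup extends to $\dom D$ with norm at most $e^{Cs}$, and $(\xi_s-\xi)/s\to-iT_\theta\xi$ in $L^2$ for all $\xi\in\dom D$. By Proposition \ref{prop:app}(2), $\theta$ is admissible.

Let $(\chi_\alpha)$ be a finite partition of unity subordinate to charts. Put $Y_\alpha=R\,\partial/\partial x_n$ in the charts meeting the boundary, $Y_\alpha=0$ in the others, and $Y_0=\sum\chi_\alpha Y_\alpha$. If $R$ is large and $|Z|\le1$, each term of $Y_0+Z=\sum\chi_\alpha(Y_\alpha+Z)$ is of the kind just treated. Sums of admissible one-forms are admissible, so (A5) holds.
\end{proof}

\section{A first order calculus on the spectrum}\label{sec:calc}

From now on, until the end of Section \ref{sec:rec}, we assume (A1), (A2), (A3) and (A5). Let $\zeta_1,\dots,\zeta_N\in\Hi_\infty$ be the columns of $e$. Then $\xi=\sum(\xi|\zeta_k)\zeta_k$ for $\xi\in\Hi_\infty$, and $\kappa:=\tr e=\sum(\zeta_k|\zeta_k)$ is the rank of the continuous bundle $S=\operatorname{ran}e$ over $X$.

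\subsection{Functional calculus and Clifford relations}

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item We have $\kappa^{-1}\in\A$. The functional $\tau$ is a finite measure $\mu$ on $X$ of full support, and $\Hi=L^2(X,S,\mu)$.
\item If $a_1,\dots,a_m\in\A$ are real and $F\in C^\infty(\R^m)$, then $F(a)\in\A$ and $c(F(a))=\sum(\partial_kF)(a)\,c(a_k)$.
\item For $a,b\in\A$ we have $\frac12\big(c(a)c(b)+c(b)c(a)\big)=:g(a,b)\in\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\kappa$ takes finitely many values, every function of $\kappa$ is a polynomial in $\kappa$. The characteristic function of $\{\kappa=0\}$ annihilates the dense space $\Hi_\infty$, so it is zero. Hence $\tau(a)=\sum\spk{a\kappa^{-1/2}\zeta_k,\kappa^{-1/2}\zeta_k}$ is integration against a positive measure $\mu$, and $\Hi=L^2(X,S,\mu)$. The support is $X$ because $C(X)$ acts faithfully.

(2) For a polynomial $F$ and $\xi\in\Hi_\infty$, (A1) gives
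$$D^*F(a)\xi=F(a)D^*\xi-i\textstyle\sum(\partial_kF)(a)\,c(a_k)\xi .$$
This extends to smooth $F$ by approximation in $C^1$ on a cube, because $D^*$ is closed. The span of all vectors $F(a)\xi$ is thus invariant under $\A$ and $D^*$, and so lies in $\Hi_\infty$. It follows that $F(a)=\kappa^{-1}\sum(F(a)\zeta_k|\zeta_k)\in\A$.

(3) Let $a$ be real. Then $e^{i\lambda a}\in\A$ and $e^{-i\lambda a}D^*e^{i\lambda a}=D^*+\lambda c(a)$. Apply (A3) to $e^{i\lambda a}\xi$, divide by $\lambda^2$ and let $\lambda\to\infty$. We obtain $[c(a)^2,T]\xi=0$ for all $\xi\in\Hi_\infty^0$ and all endomorphisms $T$. So $c(a)^2$ is central in $eM_N(\A)e$, and equals $\kappa^{-1}\tr c(a)^2\in\A$. Now polarize.
\end{proof}

By (2), $\A$ contains cut-off functions and partitions of unity subordinate to any open cover of $X$.

\subsection{Vector fields and Sobolev spaces}

Let $E_1,\dots,E_{N^2}$ be an orthonormal basis of the hermitian $N\times N$ matrices, and put $Z_la=\tr(E_lc(a))$. The $Z_l$ are real derivations of $\A$. Writing again $E_l$ for $eE_le$, we have
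$$c(a)=\sum_l(Z_la)E_l,\qquad |\nabla a|^2:=\sum_l|Z_la|^2=\tr\big(c(a)^*c(a)\big).$$
A \emph{vector field} is a derivation $\sum b_lZ_l$ with real $b_l\in\A$. A self-adjoint one-form $\theta$ defines the vector field
$$Y_\theta a=\tfrac12\big(\theta c(a)+c(a)\theta\big)=\kappa^{-1}\tr(\theta c(a)),$$
and $[iT_\theta,a]=Y_\theta a$. We introduce the ideal
$$\J=\{a\in\A\mid a\Hi_\infty\subset\dom D\}$$
and the open set $X_0$ of points at which some element of $\J$ does not vanish. We write $L^2=L^2(X,\mu)$, and we let $W$ be the completion of $\J$ in the norm $\|u\|_W^2=\int(|u|^2+|\nabla u|^2)\,d\mu$.

\begin{lemma}\label{lem:ideal}
\begin{enumerate}
\item $\Hi_\infty^0=\J\Hi_\infty$. The ideal $\J$ is closed under conjugation and dense in $L^2$. It contains all elements of $\A$ supported in $X_0$, and $\mu(X\setminus X_0)=0$.
\item For each vector field $Y$ there is a unique real $\dv Y\in\A$ such that, with $\wt Y:=Y+\dv Y$, we have $\int\wt Yj\,d\mu=0$ for all $j\in\J$.
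\item $W\subset L^2$ is an $\A$-module, $\dom D=eW^N$ with equivalent norms, and $\A\cap W=\J$.
\item Let $u_1,\dots,u_m\in W$ be real, and let $F\in C^\infty(\R^m)$ have bounded first derivatives and $F(0)=0$. Then $F(u)\in W$ and $YF(u)=\sum(\partial_kF)(u)Yu_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\eta,\zeta\in\Hi_\infty$, the map $\xi\mapsto(\xi|\eta)\zeta$ is an endomorphism. By (A3), $(\xi|\eta)\in\J$ whenever $\xi\in\Hi^0_\infty$. Hence $\Hi_\infty^0=\J\Hi_\infty$. If $f\in L^2$ is orthogonal to $\J$, then every $f\zeta_k$ is orthogonal to $\Hi_\infty^0$, so $f=0$. This gives density, and $\mu(X\setminus X_0)=0$.

For $j\in\J$, the functions $j_\eps=j\,\bar j^2/(|j|^2+\eps)\in\J$ tend uniformly to $\bar j$, and $c(j_\eps)$ stays bounded by Lemma \ref{lem:calc}(2). So $j_\eps\xi$ is bounded in $\dom D$ for $\xi\in\Hi_\infty$, and $\bar j\in\J$. Finally, a function supported in $X_0$ is a multiple in $\A$ of a finite sum $\sum|j_k|^2$ with $j_k\in\J$.

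(2) Since $j\zeta_k\in\dom D$,
$$\int Z_lj\,d\mu=\sum_k\spk{c(j)\zeta_k,E_l\zeta_k}=i\sum_k\int j\,\big[(\zeta_k|D^*E_l\zeta_k)-(D^*\zeta_k|E_l\zeta_k)\big]\,d\mu .$$
This defines $\dv Z_l$, and we put $\dv(bZ_l)=b\dv Z_l+Z_lb$. Uniqueness and reality follow from (1).

(3) By (2), $\spk{Yj,a}=-\spk{j,\wt Ya}$ for $j\in\J$ and $a\in\A$. So the $Z_l$ are closable on $\J$, and $W\subset L^2$. For $\xi=\sum\xi_k\zeta_k\in\Hi^0_\infty$ we have
\begin{equation}\label{eq:D}
 D\xi=\sum_k\big(\xi_kD^*\zeta_k-ic(\xi_k)\zeta_k\big),
\end{equation}
so $\|\xi\|_D\le C\sum\|\xi_k\|_W$. Conversely, the endomorphisms $\xi\mapsto\xi_k\zeta_l$ are bounded on $\dom D$, and
$$\int|\nabla\xi_k|^2d\mu=\sum_l\|c(\xi_k)\zeta_l\|^2=\sum_l\|D(\xi_k\zeta_l)-\xi_kD^*\zeta_l\|^2\le C\|\xi\|^2_D .$$
As $\Hi^0_\infty$ is a core, $\dom D=eW^N$. This implies $\A\cap W=\J$.

(4) If all $u_k$ lie in $\J$, then $F(u)=\sum u_kF_k(u)\in\J$ with smooth $F_k$. The general case follows by approximation and dominated convergence.
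\end{proof}

For $f,h\in L^2$ we say that $Yf=h$ \emph{weakly} if $\spk{h,j}=-\spk{f,\wt Yj}$ for all $j\in\J$. This is consistent with the action of $Y$ on $\A$ and on $W$. Let $\|f\|_k$ be the sum of the $L^2$-norms of all derivatives $Z_{l_1}\cdots Z_{l_m}f$ with $m\le k$.

\begin{proposition}\label{prop:sobolev}
$\A$ consists of all $f\in L^2$ whose iterated weak derivatives of every order exist in $L^2$. It is a Fr\'echet space with the norms $\|\cdot\|_k$, and for some $k_0$,
\begin{equation}\label{eq:sob}
 \sup_X|f|\le C\|f\|_{k_0},\qquad f\in\A .
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi\in\Hi_\infty$ and $\eta\in\Hi_\infty^0$, so that $j_l:=(E_l\xi|\eta)\in\J$. The identity $\spk{a\xi,D\eta}=\spk{D^*a\xi,\eta}$ holds for all $a\in\A$. By Lemma \ref{lem:ideal}(2) it says that
$$(\xi|D\eta)=(D^*\xi|\eta)+i\textstyle\sum_l\wt Z_lj_l .$$
Let $f$ have weak derivatives of all orders. Multiplying by $f$ and integrating, we find that $f\xi\in\dom D^*$ and $D^*(f\xi)=fD^*\xi-i\sum(Z_lf)E_l\xi$. The span of all such vectors $f\xi$ is therefore invariant under $\A$ and $D^*$. So it lies in $\Hi_\infty$, and $f=\kappa^{-1}\sum(f\zeta_k|\zeta_k)\in\A$. Completeness follows because weak derivatives are closed operators. The inclusion $\A\to C(X)$ has closed graph, which gives \eqref{eq:sob}.
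\end{proof}

For an open set $O\subset X$, let $\A(O)$ be the algebra of functions $f$ on $O$ with $\chi f\in\A$ for all $\chi\in\A$ supported in $O$. It carries the seminorms $\|\chi f\|_k$. Vector fields are local operators, so they act on $\A(O)$.

\section{Semigroups generated by admissible one-forms}\label{sec:flows}

\subsection{Construction and multiplicativity}

\begin{proposition}\label{prop:semigroup}
Let $\theta$ be admissible and $Y=Y_\theta$. There is a strongly continuous semigroup $(V_s)_{s\ge0}$ on $W$ such that, for every $u\in W$, the map $s\mapsto V_su$ is $C^1$ in $L^2$ with $\partial_sV_su=-YV_su$. It extends to a strongly continuous semigroup of injective, positivity preserving operators on $L^2$. Moreover:
\begin{enumerate}
\item $V_s$ preserves $L^\infty$. If $u_1,\dots,u_m\in L^\infty$ are real and $F$ is smooth with $F(0)=0$, then $V_sF(u)=F(V_su)$. In particular $V_s$ is multiplicative on $L^\infty$.
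\item For $a\in\A$ and $u\in L^2$,
\begin{equation}\label{eq:duhamel}
 aV_su-V_s(au)=\int_0^sV_{s-r}\big((Ya)V_ru\big)\,dr .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:app}(1), the part of $-iT_\theta$ in $\dom D$ generates a strongly continuous semigroup on $\dom D$. Let $G=iT_\theta$ act on the columns of the matrices in $eM_N(W)=(\dom D)^N$. The map $Pu=\kappa^{-1}(\tr u)\,e$ is an $\A$-linear projection of this space onto $We\cong W$. Put $G'=PGP+(1-P)G(1-P)$.

On $eM_N(\A)$, where $G$ is defined by means of $D^*$, we have $[G,a]=[G',a]=Ya$. Hence $G-G'$ is $\A$-linear. It is thus given by a matrix over $\A$ and is bounded on $eM_N(W)$. By the bounded perturbation theorem \cite[Chapter III]{EN}, $-G'$ generates a semigroup, and this semigroup commutes with $P$. On the range of $P$ we have $G'(fe)=(Yf+bf)e$ for some $b\in\A$. A second bounded perturbation gives $V_s$. The equation $\partial_sV_su=-YV_su$ extends from the domain of the generator to $W$, because $Y\colon W\to L^2$ is bounded.

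Every $W$-valued solution of $\partial_su_s=-Yu_s$ that is $C^1$ in $L^2$ satisfies
$$\partial_s\|u_s\|^2=\int|u_s|^2\dv Y\,d\mu .$$
So such solutions are determined by $u_0$, and $e^{-Cs}\|u\|\le\|V_su\|\le e^{Cs}\|u\|$. In particular, $V_s$ commutes with conjugation and extends injectively to $L^2$.

If $F$ and $u$ are as in Lemma \ref{lem:ideal}(4), then $F(V_su)$ is such a solution. Hence $V_sF(u)=F(V_su)$, and by continuity this holds for all real $u_k\in L^2$. Choosing $F$ bounded and equal to the identity on the range of $u$, we see that $V_s$ preserves $L^\infty$. Approximating $|t|$ by smooth $F$, we see that it preserves positivity. For bounded $u_k$ the restriction on the derivatives of $F$ can now be dropped. This proves (1).

For $u\in W$, formula \eqref{eq:duhamel} follows by differentiating $V_{s-r}(aV_ru)$ in $r$. It extends to $L^2$ by continuity.
\end{proof}

\subsection{Local translations}\label{sec:local}

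Let $T_q^*$ be the real space of values at $q$ of self-adjoint one-forms. It is Euclidean, by Lemma \ref{lem:calc}(3). We call $p\in X$ \emph{regular} if $\dim T^*_q$ equals a constant $n\ge1$ for $q$ near $p$. Under (A4) all points are regular.

Fix a regular point $p$. The open ball of radius $1/2$ about $\theta_0(p)$ contains a basis of $T_p^*$. Choose real $x_1,\dots,x_n\in\A$, vanishing at $p$, such that the $c(x_k)(p)$ form the dual basis. Near $p$, the matrix $(g(x_k,x_l))$ has an inverse $(g_{kl})$ whose entries are locally in $\A$, and $\theta_k'=\sum_lg_{kl}c(x_l)$ differs from $\theta_0$ by less than $1$. For a cut-off function $\chi$ with small support, equal to $1$ near $p$, the one-forms $\theta_k=\chi\theta'_k+(1-\chi)\theta_0$ are therefore admissible. We put
$$\partial_k=Y_{\theta_k},\qquad \wt\partial_k=\partial_k+d_k,\qquad d_k=\dv\partial_k,$$
and we let $V^k_s$ be the corresponding semigroups.

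Choose $\psi\in\A$ with $\psi\ge0$ and $\psi(p)=0$, and put $O_t=\{\psi<t\}$. We can arrange that on $O_1$,
\begin{equation}\label{eq:frame}
 \partial_kx_l=\delta_{kl},\qquad c(a)=\sum_k(\partial_ka)\,c(x_k),\qquad Z_l=\sum_k(Z_lx_k)\,\partial_k .
\end{equation}
Let $L>0$ be a bound for all $|\partial_k\psi|$, and let $\mathbf e_j$ be the standard basis of $\R^n$. At this stage we do not know that the $\partial_k$ commute.

\begin{lemma}\label{lem:commute}
Let $t+Ls<1$, and let $u\in L^2$ be supported in $O_t$.
\begin{enumerate}
\item $V^j_su$ is supported in $O_{t+Ls}$, and $V_s^j(F(x)u)=F(x-s\mathbf e_j)V^j_su$ for continuous $F$.
\item If $u\in W$, then $\partial_kV_s^ju=V_s^j\partial_ku$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V=V_s^j$.

(1) We may assume that $u\ge0$ and that $u$ vanishes where $\psi>t'$, for some $t'<t$. By \eqref{eq:duhamel} and positivity,
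$$\psi Vu\le V(\psi u)+Ls\,Vu\le(t'+Ls)Vu .$$
This proves the claim on supports. Now \eqref{eq:duhamel} and \eqref{eq:frame} give $V(x_lu)=(x_l-s\delta_{jl})Vu$. The formula for $F$ follows by polynomial approximation.

(2) Put $R(u)=\partial_kVu-V\partial_ku$. This is a bounded map $W\to L^2$. Let $a,u\in\J$ be supported in $O_t$, with $a$ real, and let $b\in\R^n$ and $\lambda>0$. By (1), Proposition \ref{prop:semigroup}(1) and the chain rule,
$$R\big(e^{i\lambda(a-b\cdot x)}u\big)=e^{i\lambda(Va-b\cdot(x-s\mathbf e_j))}\big(R(u)+i\lambda R(a)\,Vu\big).$$
The two terms containing $b_k$ have cancelled. Divide by $\lambda$ and let $\lambda\to\infty$. We obtain
\begin{equation}\label{eq:osc}
 \|R(a)\,Vu\|\le C\,\big\||\nabla(a-b\cdot x)|\,u\big\|,
\end{equation}
with $C$ independent of $u$ and $b$. By density and Fatou's lemma, \eqref{eq:osc} holds for every $u\in L^2$ vanishing outside $O_t$.

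Given $\eps>0$, we can by \eqref{eq:frame} partition $O_t$ into finitely many Borel sets $B_m$, and choose vectors $b_m$, such that $|\nabla(a-b_m\cdot x)|\le\eps$ on $B_m$. By multiplicativity, the $V1_{B_m}$ are characteristic functions of disjoint sets. Summing the squares of \eqref{eq:osc}, we get
$$\|R(a)\,V1_{O_t}\|^2\le C^2\eps^2\mu(X).$$
Thus $R(a)V1_{O_t}=0$. As $Va=Va\cdot V1_{O_t}$, the function $R(a)$ vanishes wherever $Va\neq0$.

Let $F_\eps(y)=y^3/(y^2+\eps)$. Since $F_\eps'(0)=0$, we have $R(F_\eps(a))=F_\eps'(Va)R(a)=0$. As $\eps\to0$, the functions $F_\eps(a)$ stay bounded in $W$ and tend to $a$ in $L^2$, hence weakly in $W$. So $R(a)=0$. Every $u\in W$ supported in $O_t$ is a limit in $W$ of linear combinations of such functions $a$, which proves (2).
\end{proof}

The adjoint semigroups now give continuous motions of the points of $X$.

\begin{proposition}\label{prop:flow}
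There are $s_0\in(0,1/(8nL))$ and maps $\varphi^j_s\colon O_{1/2}\to X$, $0\le s\le s_0$, jointly continuous and with $\varphi_0^j=\mathrm{id}$, having the following properties.
\begin{enumerate}
\item The map $(s,f)\mapsto f\circ\varphi^j_s$ is continuous from $[0,s_0]\times\A$ to $\A(O_{1/2})$, and $C^1$ in $s$. Moreover,
$$\partial_s(f\circ\varphi_s^j)=(\partial_jf)\circ\varphi_s^j,\qquad \partial_k(f\circ\varphi_s^j)=(\partial_kf)\circ\varphi_s^j .$$
\item $\psi\circ\varphi^j_s\le\psi+Ls$ and $x\circ\varphi_s^j=x+s\mathbf e_j$.
\item On $O_{1/2}$ we have $(V_s^j)^*f=w_s\cdot f\circ\varphi^j_s$, where $w_s=(V_s^j)^*1\ge1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the superscript $j$. Let $f\in\A$ and $s<1/(8nL)$. If $u\in W$ is supported in $O_{3/4}$, then Lemma \ref{lem:commute} gives
$$\spk{V_s^*f,\partial_ku}=\spk{f,\partial_kV_su}=-\spk{V_s^*\wt\partial_kf,u}.$$
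Together with \eqref{eq:frame}, this shows that for $\chi\in\A$ supported in $O_{3/4}$ we have, weakly,
$$Z_l(\chi V_s^*f)=\sum_k(Z_lx_k)\big[(\partial_k\chi-d_k\chi)V_s^*f+\chi V_s^*\wt\partial_kf\big].$$
The right-hand side is a sum of terms of the same form as $\chi V_s^*f$. By induction and Proposition \ref{prop:sobolev}, $V_s^*f\in\A(O_{3/4})$, and it depends continuously on $(s,f)$. Testing against $W$ shows that $\partial_sV_s^*f=V_s^*\wt\partial_jf$ in $L^2$. Hence $V_s^*f$ is $C^1$ in $s$ with values in $\A(O_{3/4})$, and on $O_{3/4}$,
\begin{equation}\label{eq:adj}
 \wt\partial_kV_s^*f=V_s^*\wt\partial_kf,\qquad \partial_sV_s^*f=\wt\partial_jV_s^*f .
\end{equation}

By \eqref{eq:sob} we can choose $s_0$ such that $w_s\ge1/2$ on $O_{5/8}$ for $s\le s_0$. On this set put $\alpha_sf=V_s^*f/w_s$. By \eqref{eq:adj}, $\partial_s\alpha_sf=\partial_j\alpha_sf$. For $f,h\in\A$, the function $m_r=\alpha_{s-r}f\cdot V^*_{s-r}h$ therefore solves $\partial_rm_r=-\wt\partial_jm_r$. If $u\in W$ is supported in $O_{1/2}$, then the $V_ru$ are supported in a fixed compact subset of $O_{5/8}$, and $\spk{m_r,V_ru}$ is independent of $r$. Comparing $r=0$ with $r=s$, we obtain
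\begin{equation}\label{eq:mult}
 V_s^*(fh)=\alpha_sf\cdot V_s^*h\qquad\text{on }O_{1/2}.
\end{equation}

So for $q\in O_{1/2}$, the functional $f\mapsto(\alpha_sf)(q)$ is unital and multiplicative. It is also positive, because $V_s^*$ preserves positivity and $\mu$ has full support. Hence it is evaluation at a point $\varphi_s(q)$ of $X$. Joint continuity follows from \eqref{eq:sob}.

By \eqref{eq:mult} and \eqref{eq:adj}, we have on $O_{1/2}$
$$\partial_k(\alpha_sf)\,w_s+\alpha_sf\cdot V_s^*d_k=\wt\partial_kV_s^*f=V_s^*(\partial_kf+fd_k)=\alpha_s(\partial_kf)\,w_s+\alpha_sf\cdot V_s^*d_k .$$
Thus $\alpha_s$ commutes with $\partial_k$. This proves (1) and (3). Applying (1) first to $\psi$ and then to the $x_l$ gives (2).
\end{proof}

\section{Reconstruction of the manifold}\label{sec:rec}

We keep the regular point $p$ and the notation of Section \ref{sec:local}. For $v\in Q:=[0,s_0]^n$, put
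$$\varphi_v=\varphi^1_{v_1}\circ\dots\circ\varphi^n_{v_n}\colon O_{1/4}\longrightarrow O_{3/8}.$$
Then $x\circ\varphi_v=x+v$. By Proposition \ref{prop:flow}(1), used with cut-off functions, $v\mapsto f\circ\varphi_v$ is a smooth map $Q\to\A(O_{1/4})$ for every $f\in\A$, and
\begin{equation}\label{eq:multi}
 \partial_{v_k}(f\circ\varphi_v)=(\partial_kf)\circ\varphi_v=\partial_k(f\circ\varphi_v).
\end{equation}
By Proposition \ref{prop:flow}(3), $\spk{f\circ\varphi_s^j,u}=\spk{f,V_s^j(u/w_s)}$ for $u$ supported in $O_{1/2}$. Iterating, we find for $u\in L^2$ supported in $O_{1/4}$ that
\begin{equation}\label{eq:K}
 \spk{f\circ\varphi_v,u}=\spk{f,K_vu},\qquad f\in\A,
\end{equation}
where $K_v$ is an injective linear map into $L^2$.

\subsection{Charts}

\begin{lemma}\label{lem:const}
Let $O\subset O_1$ be an open neighbourhood of $p$. There is a neighbourhood of $p$ on which all $h\in\A(O)$ with $\partial_1h=\dots=\partial_nh=0$ are constant.
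\end{lemma}

\begin{proof}
These functions form a $*$-algebra $\mathcal N$ that is stable under smooth functional calculus. Let $\chi\in\A$ be supported in $O$ and equal to $1$ on a neighbourhood $O'$ of $p$. By \eqref{eq:frame} and \eqref{eq:sob},
$$\sup_{O'}|h|\le C\|\chi h\|_{k_0}\le C'\|h\|_{L^2(O)},\qquad h\in\mathcal N .$$
Suppose that $\mathcal N$ separates the points $q_1,\dots,q_m\in O'$ pairwise. Then a single real element of $\mathcal N$ separates them. By functional calculus we obtain $h_1,\dots,h_m\in\mathcal N$ with disjoint supports, $0\le h_i\le1$ and $h_i(q_i)=1$. The estimate gives $m\le C'^2\mu(X)$. So $O'$ splits into finitely many classes of points that $\mathcal N$ does not separate. These classes are closed in $O'$, hence open.
\end{proof}

\begin{proposition}\label{prop:inj}
The map $x=(x_1,\dots,x_n)$ is injective on a neighbourhood of $p$.
\end{proposition}

\begin{proof}
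Let $O=O_{1/4}\cap\{|x|_\infty<s_0/8\}$. For $f\in\A$ and $y\in[s_0/4,3s_0/4]^n$, define
$$h_{f,y}(q)=f\big(\varphi_{y-x(q)}(q)\big),\qquad q\in O .$$
The smooth $\A(O_{1/4})$-valued function $v\mapsto f\circ\varphi_v$ on $Q$ is the $C^1$-limit of its Bernstein polynomials. Substituting $v=y-x$ in these, we see that $h_{f,y}\in\A(O)$ and that the chain rule applies. By \eqref{eq:multi} it gives $\partial_kh_{f,y}=0$ for all $k$.

By Lemma \ref{lem:const}, all the $h_{f,y}$ are constant on one open neighbourhood $O'$ of $p$, which we take relatively compact in $O$. Put $\bar v=(s_0/2,\dots,s_0/2)$. Choosing $y=\bar v+x(q)$, we get
$$f(\varphi_{\bar v}(q))=f(\varphi_{\bar v+x(q)}(p)),\qquad q\in O' .$$
So on $O'$, every $f\circ\varphi_{\bar v}$ is a function of $x$. These functions are dense in $L^2(O')$, by \eqref{eq:K} and the injectivity of $K_{\bar v}$. The functions of $x$ form a closed subspace of $L^2(O')$. Consequently, for each $f\in\A$ there is a bounded Borel function $\Phi$ on $\R^n$ with $f=\Phi\circ x$ almost everywhere on $O'$.

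It remains to remove the exceptional set. Choose an open neighbourhood $O''\subset O'$ of $p$ and $s_1\in(0,s_0]$ such that $\varphi_v(O'')\subset O'$ for $v\in[0,s_1]^n$. By \eqref{eq:K}, the image of $\mu|_{O''}$ under $\varphi_v$ is absolutely continuous with respect to $\mu$. Hence, for each such $v$, we have $f\circ\varphi_v=\Phi(x+v)$ almost everywhere on $O''$. For $\beta\in C_c^\infty((0,s_1)^n)$, Fubini's theorem gives
$$\int\beta(v)f(\varphi_v(q))\,dv=\int\beta(v)\,\Phi(x(q)+v)\,dv$$
for almost all $q\in O''$. Both sides are continuous in $q$, and $\mu$ has full support, so the identity holds for all $q\in O''$. Its right-hand side depends only on $x(q)$. Letting $\beta$ concentrate at $0$, we conclude that $f(q)=f(q')$ whenever $q,q'\in O''$ and $x(q)=x(q')$. Since $\A$ separates points, $x$ is injective on $O''$.
\end{proof}

\begin{proposition}\label{prop:chart}
The map $x$ is a homeomorphism from an open neighbourhood $O$ of $p$ onto a relatively open subset of a Lipschitz epigraph. It identifies $\A(O)$ with the smooth functions on $x(O)$, and $\partial_k$ with $\partial/\partial x_k$.
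\end{proposition}

\begin{proof}
Let $B$ be a compact neighbourhood of $p$ on which $x$ is injective. Then $x$ is a homeomorphism of $B$ onto $K=x(B)$, and $0\in K$. If $\eps$ is small, every $q\in B$ with $|x(q)|_\infty<\eps$ lies in $O_{1/4}$ and in the interior of $B$, and satisfies $\varphi_v(q)\in B$ for $v\in[0,\eps]^n$. Therefore
$$y\in K,\ |y|_\infty<\eps\quad\Longrightarrow\quad y+[0,\eps]^n\subset K .$$

Write $y=y'+t\mathbf 1$, where $\mathbf 1=(1,\dots,1)$ and $y'\perp\mathbf 1$. Let $\delta=\eps/10$. For $|y'|_\infty<\delta$, put
$$h(y')=\min\{t\ge-2\delta\mid y'+t\mathbf 1\in K\}.$$
Since $0\in K$, the minimum exists and is at most $|y'|_\infty$. The implication above gives $|h(y')-h(y'')|\le|y'-y''|_\infty$. It also shows that inside the cylinder $\{|y'|_\infty<\delta,\ |t|<2\delta\}$, the set $K$ is given by $t\ge h(y')$. Let $O$ be the preimage in $B$ of this cylinder.

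Let $f\in\A$. By \eqref{eq:multi}, $f\circ x^{-1}$ has the continuous right partial derivatives $(\partial_kf)\circ x^{-1}$. By iteration it is smooth in the interior of $x(O)$, with all derivatives continuous on $x(O)$. So it is smooth on $x(O)$. Conversely, smooth functions of $x$ belong to $\A(O)$, by Lemma \ref{lem:calc}(2) and a partition of unity.
\end{proof}

The transition maps between such charts are smooth, since their components are locally in $\A$. In particular, it makes sense to speak of regular interior points and regular boundary points.

\subsection{The measure and the domain}

\begin{proposition}\label{prop:measure}
A regular point lies in $X_0$ if and only if it is an interior point. In each chart, $\mu=\rho\,dx$ with $\rho$ smooth and positive up to the boundary.
\end{proposition}

\begin{proof}
Let $p\in X_0$. For $F\in C_c^\infty(\R^n)$ supported in a small ball about $0$, the function $F(x)$, restricted to the chart and extended by zero, belongs to $\J$. Extend the $d_k$ smoothly to this ball. By Lemma \ref{lem:ideal}(2), the measure $m=x_*\mu$ satisfies $\partial_km=d_km$ in the whole ball, in the sense of distributions. Hence $m$ is a smooth function there. By the same equation along lines, $m$ is either identically zero or nowhere zero. As $p$ is in the support of $\mu$, the second case holds. So the chart contains the ball, $p$ is an interior point, and $\mu$ has a smooth positive density near $p$.

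Conversely, let $p$ be an interior point. As $X_0$ is dense, there is a $q\in X_0$, arbitrarily close to $p$, such that $v=-x(q)$ has positive entries. Let $F\in C_c^\infty(\R^n)$ be positive on a small open ball $B$ about $x(q)$ and zero elsewhere. If $B$ is small enough, then $j=F(x)$, taken in the chart, is supported in $X_0$. So $j$ and all its derivatives belong to $\J$. Put
$$u=V^1_{v_1}\cdots V^n_{v_n}j\in W .$$
By Lemma \ref{lem:commute}, $u$ is supported in the chart and has weak derivatives of all orders, obtained by applying the same semigroups to the derivatives of $j$. Hence $u\in\A\cap W=\J$. Moreover $u\ne0$, and by Lemma \ref{lem:commute}(1) and multiplicativity, $u$ is the product of $F(x-v)$ and a characteristic function. As $u$ is continuous and $B+v$ is connected, $u=F(x-v)$. In particular $u(p)\ne0$, so $p\in X_0$.

Since $\mu(X\setminus X_0)=0$, the boundary in a chart has measure zero. In the interior we have $\mu=\rho\,dx$ with $\partial_k\log\rho=d_k\in\A$. So all derivatives of $\log\rho$ of positive order are bounded, and on a Lipschitz epigraph this makes $\log\rho$ locally bounded as well. Hence $\log\rho$ is smooth up to the boundary.
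\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
That (2) implies (1) is Proposition \ref{prop:converse}. Assume (1), so that all points are regular. By Proposition \ref{prop:chart} and a partition of unity, $X$ is a compact manifold with Lipschitz boundary and $\A=C^\infty(X)$. Thus $S=\operatorname{ran}e$ is a smooth bundle and $\Hi_\infty=C^\infty(X,S)$.

By \eqref{eq:frame}, $c(a)(q)$ depends linearly and injectively on $da(q)$. So the form $g$ of Lemma \ref{lem:calc}(3) is a smooth Riemannian metric on $T^*X$. By Proposition \ref{prop:measure}, $\mu$ is a smooth positive multiple of the Riemannian volume. We absorb this factor in the hermitian metric of $S$, and then $\Hi=L^2(X,S)$.

Formula \eqref{eq:D}, with $D^*$ in place of $D$, is valid on all of $\Hi_\infty$. It shows that $\Dir:=D^*|_{\Hi_\infty}$ is a first order differential operator with smooth coefficients, and $(i[\Dir,a])^2=|da|^2$ for real $a$. Since $X_0=X^\circ$, we have
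$$C_c^\infty(X^\circ)\subset\J\subset\{a\in C^\infty(X)\mid a|_{\partial X}=0\}\subset H_0^1(X).$$
The first inclusion shows that $\Dir$ is formally self-adjoint. The norm of $W$ is equivalent to the $H^1$-norm, so $W=H^1_0(X)$. By Lemma \ref{lem:ideal}(3), $\dom D=H_0^1(X,S)$, that is, $D=\Dir_{\min}$.

Finally, a unitary equivalence between two such triples induces an isomorphism of the algebras, hence a diffeomorphism. It preserves $\Hi_\infty$, so it is given by a bundle isomorphism intertwining the operators. It preserves the functions $c(a)^2$, so the diffeomorphism is an isometry. The bundle isomorphism is then unitary.
\end{proof}

\begin{corollary}\label{cor:connes}
Suppose that \textup{(A1), (A2), (A3)} and \textup{(A5)} hold. Suppose also that, for some $n\ge1$, the $k$-th singular value of $(1+D^*D)^{-1/2}$ is $O(k^{-1/n})$, and that some finite sum
$$\sum_\alpha a_\alpha^0\sum_{\pi\in\mathfrak S_n}\operatorname{sgn}(\pi)\,[D,a_\alpha^{\pi(1)}]\cdots[D,a_\alpha^{\pi(n)}],\qquad a_\alpha^i\in\A,$$
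is invertible. Then \textup{(A4)} holds, and hence so does the conclusion of Theorem \textup{\ref{thm:main}}.
\end{corollary}

\begin{proof}
The sum vanishes wherever $\dim T_q^*<n$, so $\dim T^*_q\ge n$ everywhere. The function $\dim T_q^*$ is bounded and lower semicontinuous. The points where it takes its maximum $m$ are therefore regular. By Propositions \ref{prop:chart} and \ref{prop:measure} and formula \eqref{eq:D}, $X$ contains an open cube of $\R^m$ whose compactly supported smooth sections lie in $\dom D$, and on which $D$ is a first order differential operator with smooth coefficients. By the min-max principle, the $k$-th singular value is at least a positive multiple of $k^{-1/m}$. Hence $m\le n$.
\end{proof}

\section{The geometry of the boundary}\label{sec:boundary}

\subsection{Green's formula and smooth boundaries}

For a triple satisfying (A1)--(A5), put
$$\omega(\xi,\eta)=\spk{D^*\xi,\eta}-\spk{\xi,D^*\eta},\qquad \xi,\eta\in\Hi_\infty .$$
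Adapting the notion introduced in \cite{FGMR}, we call a self-adjoint one-form $\nu$ a \emph{Clifford normal} if $\nu^2-1\in\J$ and $-i\omega(\nu\xi,\xi)\ge0$ for all $\xi\in\Hi_\infty$.

\begin{theorem}\label{thm:boundary}
Assume \textup{(A1)--(A5)}.
\begin{enumerate}
\item $\J$ is the ideal of all smooth functions vanishing on $\partial X$. The boundary is empty if and only if $D$ is self-adjoint.
\item The form $\omega$ determines the surface measure $\sigma$ of $\partial X$ and, $\sigma$-almost everywhere, its inward unit conormal $\mathbf n$.
\item $X$ is a smooth manifold with boundary if and only if the triple has a Clifford normal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first claim follows from $\J=\A\cap H^1_0(X)$. If $\partial X\neq\emptyset$, then $\Hi_\infty\subset\dom D^*$ is not contained in $\dom D$. On a closed manifold, $\Dir$ is essentially self-adjoint.

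(2) The divergence theorem for Lipschitz domains \cite{EG} gives
$$\omega(\xi,\eta)=i\int_{\partial X}\big(c(\mathbf n)\xi\,\big|\,\eta\big)\,d\sigma,$$
where $c(\mathbf n)$ is Clifford multiplication by $\mathbf n$. This determines the measure $c(\mathbf n)\,d\sigma$. Since $c(\mathbf n)^2=1$, it determines $\sigma$ and $\mathbf n$.

(3) If $\partial X$ is smooth, any smooth extension of $\mathbf n$ gives a Clifford normal. Conversely, let $\nu$ be a Clifford normal. By the formula in (2), $c(\mathbf n)\nu\ge0$ almost everywhere on $\partial X$. This endomorphism is also unitary, so it is the identity and $\nu=c(\mathbf n)$.

In a chart $\{x_n\ge h(x')\}$, write $\nu=\sum\nu_kc(x_k)$ with smooth $\nu_k$. The covector $\mathbf n$ is a multiple of $dx_n-dh$, by a factor that is locally bounded away from zero. By continuity, $\nu_n>0$ on the boundary, and
$$\partial_kh(x')=-(\nu_k/\nu_n)\big(x',h(x')\big),\qquad k<n,$$
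almost everywhere. The right-hand side is continuous, so $h$ is $C^1$. By induction, $h$ is smooth.
\end{proof}

Thus (A1)--(A5) and the existence of a Clifford normal characterize the Dirac type operators on compact smooth Riemannian manifolds with boundary. This answers the question of \cite{BS}.

\subsection{Atiyah--Patodi--Singer conditions}

The realizations studied in \cite{BS} contain the information needed for Theorem \ref{thm:main}, provided one keeps the full algebra of smooth functions. Let $\partial X$ be smooth and $n\ge2$. Let $P$ be a classical pseudodifferential projection of order zero on $S|_{\partial X}$, with principal symbol $p_0$. Let $\Dir_P$ be the realization of $\Dir$ on $\{\xi\in H^1(X,S)\mid P(\xi|_{\partial X})=0\}$.

\begin{proposition}
Suppose that $p_0(y,\eta)+p_0(y,-\eta)=1$, as is the case for the Atiyah--Patodi--Singer projection. Then $\Dir_{\min}$ is the restriction of $\Dir_P$ to the largest $C^\infty(X)$-invariant subspace of $\dom\Dir_P$.
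\end{proposition}

\begin{proof}
This subspace contains $H_0^1(X,S)$. Let $\xi$ belong to it, and put $\phi=\xi|_{\partial X}$. Let $\chi$ be a cut-off function in a chart of $\partial X$ with coordinates $y$, and let $\eta\neq0$. As $\lambda\to\infty$, we have in $L^2$ on the chart
$$0=e^{-i\lambda\eta\cdot y}P\big(e^{i\lambda\eta\cdot y}\chi\phi\big)\longrightarrow p_0(y,\eta)\chi\phi .$$
The limit is the symbol expansion when $\phi$ is smooth, and follows in general from the $L^2$-boundedness of $P$. Adding the results for $\eta$ and $-\eta$, we get $\chi\phi=0$. Hence $\phi=0$.
\end{proof}

\subsection{Example: A sector of angle $3\pi$}\label{sec:example}

Let $\Omega=\{(r,\vartheta)\mid 0<r<1,\ 0<\vartheta<3\pi\}$, with the flat metric for which $x=r\cos\vartheta$ and $y=r\sin\vartheta$ are local Euclidean coordinates. Let $\A$ be the algebra of functions on $\Omega$ with all $(x,y)$-derivatives bounded. Let $D$ be the closure of $-i(\sigma_1\partial_x+\sigma_2\partial_y)$ on $C_c^\infty(\Omega,\mathbb C^2)$, where $\sigma_1,\sigma_2$ are Pauli matrices.

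The set $\Omega$ is a finite union of overlapping convex sectors. So the first part of the proof of Proposition \ref{prop:converse} applies, and shows that $\Hi_\infty=\A^2$ and that (A1)--(A4) hold. Both straight edges of $\Omega$ have the inward conormal $dy$. For $\xi\in\Hi_\infty$ vanishing near $r=1$, the number $-i\omega(\sigma_2\xi,\xi)$ is therefore the integral of $|\xi|^2$ over these edges. Near the vertex, the constant one-form $\sigma_2=c(y)$ thus has the properties of a Clifford normal.

Every element of $\A$ has a limit as $r\to0$, so the vertex is a single point $o$ of the spectrum. The values $c(x)(o)$ and $c(y)(o)$ are linearly independent. If the triple were of the form in Theorem \ref{thm:main}(2), the inverse function theorem would make $(x,y)$ injective near $o$. But $(x,y)$ takes the same value at the distinct points $(r,\pi/2)$ and $(r,5\pi/2)$. Hence (A5) fails. It is not a consequence of (A1)--(A4), and positivity of the boundary form near a point does not produce a chart there.

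\section{Appendix: A one-sided commutator theorem}

The following result is of a well-known type; compare the two-sided commutator theorem of Faris and Lavine \cite{FL}. Let $\mathcal W$ be a Hilbert space, densely and continuously embedded in $\Hi$. Let $\Lambda$ be the positive self-adjoint operator with $\spk{\Lambda\xi,\eta}=\spk{\xi,\eta}_{\mathcal W}$, and let $T\colon\mathcal W\to\Hi$ be bounded and symmetric. Consider the estimate
\begin{equation}\label{eq:app}
 \re\spk{iT\xi,\Lambda\xi}\ge-C\|\xi\|_{\mathcal W}^2,\qquad\xi\in\dom\Lambda .
\end{equation}
For $\mathcal W=\dom D$ and $T=T_\theta$ we have $\Lambda=1+D^*D$, and \eqref{eq:app} is the same as \eqref{eq:T}.

\begin{proposition}\label{prop:app}
\begin{enumerate}
\item If \eqref{eq:app} holds, then $-iT$, with domain $\{\xi\in\mathcal W\mid T\xi\in\mathcal W\}$, generates a strongly continuous semigroup on $\mathcal W$.
\item Suppose there are operators $V_s$ on $\mathcal W$, $s>0$, of norm at most $e^{Cs}$, such that $(V_s\xi-\xi)/s\to-iT\xi$ in $\Hi$ as $s\to0$, for all $\xi\in\mathcal W$. Then \eqref{eq:app} holds.
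\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume $C\ge0$. Let $\lambda>C$, $f\in\mathcal W$ and $\eps>0$. By the Lax--Milgram theorem, the equation $(\lambda+iT+\eps\Lambda)\xi_\eps=f$ has a weak solution in $\mathcal W$. The equation itself shows that $\xi_\eps\in\dom\Lambda$. Pairing it with $\Lambda\xi_\eps$ and using \eqref{eq:app}, we get
$$(\lambda-C)\|\xi_\eps\|_{\mathcal W}\le\|f\|_{\mathcal W}.$$
A weak limit $\xi$ as $\eps\to0$ satisfies the same bound and solves $(\lambda+iT)\xi=f$. The solution is unique because $T$ is symmetric; we denote it by $R_\lambda f$.

As $\lambda\to\infty$, the vectors $\lambda R_\lambda f=f-iTR_\lambda f$ are bounded in $\mathcal W$ and tend to $f$ in $\Hi$. So they tend to $f$ weakly in $\mathcal W$, and the domain is dense. The Hille--Yosida theorem \cite[Chapter II]{EN} applies.

(2) For $\xi\in\dom\Lambda$ we have
$$\re\spk{V_s\xi-\xi,\Lambda\xi}=\re\spk{V_s\xi,\xi}_{\mathcal W}-\|\xi\|^2_{\mathcal W}\le(e^{Cs}-1)\|\xi\|^2_{\mathcal W}.$$
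Divide by $s$ and let $s\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem{BS} U. Battisti and J. Seiler, \emph{Boundary value problems with Atiyah--Patodi--Singer type conditions and spectral triples}, J. Noncommut. Geom. \textbf{11} (2017), 887--917.

\bibitem{BDT} P. Baum, R.~G. Douglas and M.~E. Taylor, \emph{Cycles and relative cycles in analytic $K$-homology}, J. Differential Geom. \textbf{30} (1989), 761--804.

\bibitem{Co13} A. Connes, \emph{On the spectral characterization of manifolds}, J. Noncommut. Geom. \textbf{7} (2013), 1--82.

\bibitem{CLMSZ} A. Connes, G. Levitina, E. McDonald, F. Sukochev and D. Zanin, \emph{Noncommutative geometry for symmetric non-self-adjoint operators}, J. Funct. Anal. \textbf{277} (2019); arXiv:1808.01772.

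\bibitem{DL} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FL} W.~G. Faris and R.~B. Lavine, \emph{Commutators and self-adjointness of Hamiltonian operators}, Comm. Math. Phys. \textbf{35} (1974), 39--48.

\bibitem{FGMR} I. Forsyth, M. Goffeng, B. Mesland and A. Rennie, \emph{Boundaries, spectral triples and $K$-homology}, J. Noncommut. Geom. \textbf{13} (2019); arXiv:1607.07143.

\bibitem{Hi} M. Hilsum, \emph{Bordism invariance in $KK$-theory}, Math. Scand. \textbf{107} (2010), 73--89.

\bibitem{HMT} S. Hofmann, M. Mitrea and M. Taylor, \emph{Geometric and transformational properties of Lipschitz domains, Semmes--Kenig--Toro domains, and other classes of finite perimeter domains}, J. Geom. Anal. \textbf{17} (2007), 593--647.

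\bibitem{IL} B. Iochum and C. Levy, \emph{Spectral triples and manifolds with boundary}, J. Funct. Anal. \textbf{260} (2011), 117--134.

\bibitem{RV} A. Rennie and J.~C. V\'arilly, \emph{Reconstruction of manifolds in noncommutative geometry}, arXiv:math/0610418.

\bibitem{St} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
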